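# The pentaquark parity sum rule beyond leading order and beyond factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the $O(\alpha_s)$ corrections to the strange mass, quark condensate and mixed condensate terms of the chirality odd sum rule, which decides the parity of the $uudd\bar s$ pentaquark. We also obtain the gluonic term of dimension $d=7$ without factorization and bound it from below by the square of the mixed condensate parameter $m_0^2$. For vacuum fields with positive weight, the leading order sum rule through $d=7$ then gives positive parity for all condensate values, thresholds and Borel masses. The radiative corrections range from 66% to 190% but preserve this sign at a threshold of 2 GeV, where the mass is about 1.8 GeV. We show that the mass, unlike the sign, is fixed mainly by the threshold.

PACS: 12.38.Bx, 12.38.Lg, 11.55.Hx

Keywords: pentaquark, sum rules, radiative corrections, condensates

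## 1 Introduction

The $\Theta^+$ pentaquark has not been confirmed, and lattice searches such as [1] find no evidence for it. QCD sum rules (SRs) have meanwhile given opposite answers for its parity, even with the same current. Sugiyama, Doi and Oka found negative parity from chirality odd operators with $d\le5$ [2], as did Matheus and Narison from finite energy SRs with $d\le9$ [3]. Lee, Kochelev and Vento went to $d=13$ and found positive parity and a mass of 1.75 GeV, with the $d=7$ term reversing the sign [4]. Other currents were later treated at similar or higher dimension [5–7].

All these calculations use leading order (LO) Wilson coefficients and factorize the higher condensates. Both approximations are doubtful here. Factorization has been estimated to fail by a factor of three at $d=7$ [8]. Groote, Körner and Pivovarov found next-to-leading order (NLO) corrections above 100% for the massless unit operator [9]. That term is chirality even and does not distinguish the parities, and they left the condensate terms open.

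We calculate at NLO the three chirality odd terms of ref. [2], to our knowledge for the first time. We also replace factorization at $d=7$ by an inequality, which makes the sign reversal seen in ref. [4] independent of the input parameters.

## 2 The leading order contribution to the sum rule

We consider

$$
\Pi(q)=i\int d^4x\,e^{iqx}\langle0|T\eta(x)\bar\eta(0)|0\rangle=\hat q\,\Pi_1+\Pi_2 ,\qquad
\eta=\epsilon_{abc}P^aS^b\,C\bar s_c^T , \tag{1}
$$

with $\hat q=\gamma\cdot q$, $P^a=\epsilon_{ade}u_d^TCd_e$ and $S^a=\epsilon_{ade}u_d^TC\gamma_5d_e$. This is the current of ref. [2]. That of ref. [4] is proportional to $\gamma_5\eta$, which reverses the sign of $\Pi_2$. Define

$$
\rho(t)=2^{13}\pi^7\,{\rm Im}\,\Pi_2(t),\qquad B_k=\int_0^{s_0^2}dt\;t^ke^{-t/M^2}\rho(t). \tag{2}
$$

In the pole plus continuum approximation, with threshold $s_0$ and Borel mass $M$, the parity of the pole is the sign of $B_0$, and $M_\Theta^2=B_1/B_0$.

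We set $m_u=m_d=0$. Since $P$ and $S$ are the sum and difference of a right-handed and a left-handed diquark, $\epsilon_{abc}P^aS^b$ contains each of $u_L,d_L,u_R,d_R$ exactly once. There are thus no exchange contractions between uncut light lines. The four light quarks form a Lorentz scalar in the color triplet. Let $W(x)$ be its propagator divided by the free one, which is proportional to $1/x^{12}$. In Euclidean space $\Pi_2$ is proportional to $\Phi(x)/x^{12}$, where

$$
\Phi(x)=\langle\bar s(x)W(x)s(0)\rangle . \tag{3}
$$

Fourier transformation, normalized as in ref. [2], converts the terms of $-4\pi^2\Phi$ into those of $\rho$ by

$$
(x^2)^k\ \to\ \frac{4^{k+2}\,t^{4-k}}{(5-k)!\,(4-k)!}. \tag{4}
$$

Differentiating in $k$ shows that an extra factor $\ell=\ln(\mu^2x^2e^{2\gamma_E}/4)$ becomes $L+H_{5-k}+H_{4-k}$. Here $L=\ln(\mu^2/t)$ and $H_k$ are the harmonic numbers.

We work in $n=4-2\epsilon$ dimensions and put $h=n-2$. The field strength is $[D_\mu,D_\nu]=F_{\mu\nu}=-iG_{\mu\nu}$, and $uFv=u_\mu F_{\mu\nu}v_\nu$. The products $\gamma_{\mu\nu}$ and $\gamma_{\alpha\mu\nu}$ are antisymmetrized, and the Dirac trace is normalized to ${\rm tr}\,1=1$. We write $\Delta_k$ for the Fourier transform of $1/p^{2k}$, with $\Delta=\Delta_1$. In the fixed point gauge [10],

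$$
\begin{aligned}
S(x,z)&=(1-\tfrac12zFx)\,S_0(x-z)+S_F(x-z)+\dots,\\
S_0(x)&=\frac{h\hat x}{x^2}\Delta(x),\qquad S_F(x)=\tfrac14\Delta(x)\,\gamma_{\alpha\mu\nu}x_\alpha F_{\mu\nu}.
\end{aligned}\tag{5}
$$

A diquark whose lines carry the matrices $X$ and $Y$ contributes ${\rm tr}(X\tilde Y)/S_0^2$ to $W$, with $\tilde S_0=S_0$ and $\tilde S_F=-S_F$. The terms with $\gamma_5$ cancel between the two diquarks.

Let us expand $\Phi$ to $d=7$, keeping $m_s$ only in the unit operator. As in refs. [2–4], we omit four-quark operators containing a vector current, including those generated by $D_\mu G_{\mu\nu}$. At $d=7$ they vanish under vacuum saturation in the chiral limit. The other operators are not factorized.

A single $S_F$ has zero trace in $W$, and the second order term of one propagator vanishes on averaging over directions [10]. One $S_F$ on each line of a diquark gives $x^4F_{\mu\nu}\otimes F_{\mu\nu}/64$. On two antisymmetrized triplets $F\otimes F$ acts as $X^T$, with $X=F^2-\frac12{\rm Tr}_cF^2$. The sum over the two antisymmetrized diquarks acts as ${\rm Tr}_cX-X=-F^2$. Hence

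$$
W=1+\frac{x^4}{64}G^2,\qquad G^2\equiv G_{\mu\nu}G_{\mu\nu}, \tag{6}
$$

where $G^2$ is a color matrix.

Put $\omega(O)=\langle\bar sOs\rangle/\langle\bar ss\rangle$ and $\Sigma=\frac12\gamma_{\mu\nu}F_{\mu\nu}$. Then $D^2s=-\Sigma s$ and $\omega(\Sigma)=m_0^2/2$. Commuting derivatives, the fourth order term in the Taylor series of the strange field is

$$
\frac{x^4}{576}\,\omega\big(D^2D^2+D_\mu D^2D_\mu+D_\mu D_\nu D_\mu D_\nu\big)
=\frac{x^4}{192}\,\omega\big(\Sigma^2+\tfrac12G^2\big).
$$

Adding Eq. (6) we obtain

$$
\begin{aligned}
\Phi&=-12m_s\Delta+\langle\bar ss\rangle\Big(1-\frac{m_0^2x^2}{16}+\frac{b_{\rm eff}x^4}{288}\Big),\\
b_{\rm eff}&=\tfrac32\,\omega(\Sigma^2)+\tfrac{21}4\,\omega(G^2).
\end{aligned}\tag{7}
$$

With $\sigma_s=-4\pi^2\langle\bar ss\rangle>0$, Eq. (4) gives

$$
\rho(t)=\frac{m_st^5}{1800}K_1+\frac{\sigma_st^2}{180}\Big(K_3t^2-5K_5m_0^2t+\frac{40}3K_7b_{\rm eff}\Big), \tag{8}
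$$

where all $K_d=1$ at LO. Factorization sets $\omega(G^2)=2\omega(\Sigma^2)=b/6$, with $b=\langle g^2G^a_{\mu\nu}G^a_{\mu\nu}\rangle$. Then $b_{\rm eff}=b$, and we recover the coefficient of ref. [4].

We now bound $b_{\rm eff}$, using the positivity that underlies the QCD inequalities [11]. For a matrix $O$ commuting with $\gamma_5$, pairing the Dirac eigenvalues $\pm i\lambda$ gives

$$
-\langle\bar sOs\rangle=\frac1V\Big\langle\sum_\lambda\frac{m_s}{\lambda^2+m_s^2}\int d^4x\,\psi_\lambda^\dagger O\psi_\lambda\Big\rangle . \tag{9}
$$

We assume that the condensates are such averages over soft fields with positive weight, so that $\omega(O)\ge0$ for $O\ge0$. This is the usual picture of vacuum fields, but it is an assumption, since subtractions need not preserve positivity.

The matrix $\Sigma$ is Hermitian, so $\omega(\Sigma^2)\ge m_0^4/4$. Equality corresponds to the estimate of ref. [8]. On the two chiralities $\Sigma=\vec\sigma\cdot(\vec B\pm\vec E)$, whereas $G^2=(\vec B+\vec E)^2+(\vec B-\vec E)^2$. Any Hermitian color matrices $X_k$ satisfy $\|\sum_k\sigma_kX_k\psi\|^2\le3\sum_k\|X_k\psi\|^2$. Therefore $\Sigma^2\le3G^2$, and

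$$
b_{\rm eff}\ \ge\ \frac{13}4\,\omega(\Sigma^2)\ \ge\ \frac{13}{16}\,m_0^4 . \tag{10}
$$

At LO the bracket in Eq. (8) then obeys

$$
t^2-5m_0^2t+\frac{40}3b_{\rm eff}\ \ge\ \Big(t-\frac52m_0^2\Big)^2+\frac{55}{12}m_0^4 . \tag{11}
$$

Thus **through $d=7$ the LO density is positive at every $t>0$, and the parity is positive for every $s_0$ and $M$.** The negative parity of ref. [2] came from a large mixed condensate. Eq. (10) shows that such a condensate forces a $d=7$ term large enough to restore the sign.

## 3 The radiative contribution to the sum rule

We use the background Feynman gauge, anticommuting $\gamma_5$ and the $\overline{\rm MS}$ scheme. Put $\alpha=\alpha_s/\pi$ and $\kappa=\frac14\alpha e^{\epsilon\ell}$. To the required order in $\epsilon$,

$$
g^2x^2\Delta=4\kappa,\quad g^2\Delta_2=-\frac\kappa\epsilon,\quad
\Delta_3=-\frac{x^2\Delta_2}{8(1+\epsilon)},\quad x_\mu\Delta_k=-2k\,\partial_\mu\Delta_{k+1}. \tag{12}
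$$

The gluon propagator, with $F$ in the adjoint representation, is

$$
{\cal D}_{\mu\nu}(z,w)=\delta_{\mu\nu}(1-\tfrac12wFz)\Delta(z-w)+2F_{\mu\nu}\Delta_2(z-w). \tag{13}
$$

The hard gluon can have both ends on light lines (class A), both on the strange line (class B), or one on each (class C).

For class A we take the massless results of ref. [9] (Eqs. (3) and (4) of the second paper). The relative self-energy correction of a line is $-C_F\kappa/\epsilon$. Exchange between lines $i$ and $j$ gives $-t_i\!\cdot t_j\,\kappa(8/\epsilon+2)$ if they form a scalar, and $-t_i\!\cdot t_j\,\kappa(2/\epsilon+6)$ if they lie in different Dirac traces. The color factor $-t_i\cdot t_j$ is $2/3$ within a diquark and $1/6$ for each of the other four pairs. The relative correction is therefore

$$
\kappa\Big[-\frac{16}{3\epsilon}+\frac43\Big(\frac8\epsilon+2\Big)+\frac23\Big(\frac2\epsilon+6\Big)\Big]=\frac{20}3\kappa\Big(\frac1\epsilon+1\Big). \tag{14}
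$$

It is common to the three terms we consider, because no scalar can be built from $x_\mu$ and one $F_{\mu\nu}$.

A hard gluon at $z$ couples to $W$ through a vertex ${\cal J}^a_\mu(z)$. With $y=x-z$ and no soft field, ${\cal J}_\mu^a=t^aJ_\mu$, where

$$
J_\mu=\frac{{\rm tr}[S_0(y)\gamma_\mu S_0(z)S_0(x)]}{S_0(x)^2}
=hR\Big(\frac{y_\mu}{y^2}+\frac{z_\mu}{z^2}\Big),\qquad R=\frac{\Delta(y)\Delta(z)}{\Delta(x)} . \tag{15}
$$

This current satisfies $\partial\cdot J=\delta(z)-\delta(z-x)$. Integration by parts and the convolution $\Delta*(z^2)^p=-(x^2)^{p+1}/[4(p+1)(p+2-\epsilon)]$ give

$$
\int d^nz\,J\cdot\partial f=f(x)-f(0),\qquad
\int d^nz\,J_\mu\Delta_2=r\,x_\mu\Delta_2(x),\qquad
r=\frac{2-3\epsilon}{2(1-2\epsilon)(1+\epsilon)} . \tag{16}
$$

In all cases below $f(0)=0$ in dimensional regularization.

Consider first the mass term. The self-energy insertion is $-g^2C_F[(1-\epsilon)i\hat p+nm_s]$ times the Fourier transform of $\Delta^2$. Between two propagators, its part linear in $m_s$ is $2g^2C_Fm_s\,\Delta*\Delta^2$. Class B thus gives the relative correction $C_F\kappa(2/\epsilon+4)$. In class C the trace of the strange line is

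$$
m_s[\Delta(w-x)\partial_\mu\Delta(w)-\Delta(w)\partial_\mu\Delta(w-x)]=-m_s\Delta(x)J_\mu(w).
$$

This is the current of a massless antiquark line, so the relative correction is $C_F\kappa(2/\epsilon+6)$.

For the condensates put $\tau=\langle\bar sD^2s\rangle/2n$ and $c=4\tau/(n-1)$, so that the LO mixed condensate term of $\Phi$ is $\tau x^2$. For any Dirac matrix $\Gamma$,

$$
\begin{aligned}
\langle\bar s\Gamma F_{\mu\nu}s\rangle&=c\,{\rm tr}(\Gamma\gamma_{\mu\nu}),\\
\langle\bar s(x)\Gamma s(w)\rangle&=[\langle\bar ss\rangle+\tau(x-w)^2]\,{\rm tr}\,\Gamma-\tfrac c2\,x_\mu w_\nu\,{\rm tr}(\Gamma\gamma_{\mu\nu}).
\end{aligned}\tag{17}
$$

Class B is a chain of convolutions,

$$
\begin{aligned}
\Phi_B&=-g^2\int d^nw\,d^nw'\,\big\langle\bar s(w')\gamma_\mu t^aS(w',x)S(0,w)\gamma_\nu t^bs(w)\,{\cal D}^{ab}_{\mu\nu}(w',w)\big\rangle\\
&=g^2nC_F\langle\bar ss\rangle\Delta_2
-4g^2\tau\Delta_3\Big[\epsilon nC_F+nC_A+(n-4)\big(h-(2+\epsilon)\big)\big(C_F-\tfrac12C_A\big)\Big].
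\end{aligned}\tag{18}
$$

In momentum space the two free quark propagators combine to $-1/p^2$. The first term in the bracket comes from the separation of the soft quarks, through $(w-w')^2\Delta=-4\epsilon\Delta_2$. The second comes from the last term of Eq. (13). In the third, $h$ comes from the two $S_F$ insertions and $2+\epsilon$ from the flux through the loop $w\to0\to x\to w'\to w$. Both carry $\gamma_\mu\gamma_{\rho\sigma}\gamma_\mu=(n-4)\gamma_{\rho\sigma}$, and their finite parts cancel. We get

$$
\Phi_B=-\kappa\langle\bar ss\rangle\,C_F\Big(\frac4\epsilon-2\Big)-\kappa\tau x^2\Big[2C_F+C_A\Big(\frac2\epsilon-3\Big)\Big]. \tag{19}
$$

Class C, including the mirror diagram, is

$$
\Phi_C=-2g^2\int d^nz\,\langle\bar s(x){\cal J}_\mu^a(z)V_\mu^a(z)\rangle,\qquad
V_\mu^a=\int d^nw\,{\cal D}^{ab}_{\mu\nu}(z,w)S(0,w)\gamma_\nu t^bs(w). \tag{20}
$$

At lowest dimension $V^a_\mu=-\frac12\Delta(z)\hat z\gamma_\mu t^as$. Eqs. (12) and (17) give, with all $\Delta_k$ evaluated at $z$,

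$$
\begin{aligned}
\langle\bar s(x)t^aV_\mu^a\rangle={}&C_F\langle\bar ss\rangle\,\partial_\mu\Delta_2\\
&+C_F\tau\big[\partial_\mu(x\!\cdot\!y\,\Delta_2+2h\Delta_3)+2x_\mu\Delta_2\big]\\
&+C_Fc\,\big[\tfrac14\partial_\mu(x\!\cdot\!z\,\Delta_2)+\tfrac12(n-3)x_\mu\Delta_2\big]\\
&-(2C_F-C_A)h\tau\,\partial_\mu\Delta_3-2C_A\tau\,\partial_\mu\Delta_3 .
\end{aligned}\tag{21}
$$

The second and third lines come from the $\tau$ and $c$ terms of the bilocal average in Eq. (17). The two terms of the last line come from $S_F$ and from the soft field in Eq. (13). Contracting with $J_\mu$ by means of Eq. (16),

$$
\Phi_C^{(1)}=\frac{2C_F}\epsilon\kappa\langle\bar ss\rangle+\kappa\tau x^2\Big[\frac{2C_F}{\epsilon}\,\frac{1+4hr}{n-1}+\frac{C_A}2\Big],\qquad
\frac{1+4hr}{n-1}=3-2\epsilon+\dots \tag{22}
$$

It remains to attach the soft gluon to the light lines. It must lie in the diquark that absorbs the hard gluon, since otherwise a trace vanishes. It can be on the same line between $z$ and $x$, on that line between $0$ and $z$, or on the partner line. Call the color weights $k_1$, $k_2$ and $k_3$. The traces give

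$$
\begin{aligned}
{\cal J}_\mu^at^a\big|_F&=-\frac{k_1}2(zFx)J_\mu-\frac R2\Big[\frac{k_1N_\mu(y)}{z^2}+\frac{k_2N_\mu(z)}{y^2}-\frac{k_3x^2N_\mu(x)}{y^2z^2}\Big],\\
N_\mu(u)&=u_\mu\,zFy+(u\cdot z)\,y_\nu F_{\nu\mu}+(u\cdot y)\,F_{\mu\nu}z_\nu .
\end{aligned}\tag{23}
$$

Let $T$ be the total color generator of the light quarks, and let lines 1 and 2 be partners. Then

$$
k_1=\frac4{C_F}\langle(t_1\!\cdot T)^2\rangle,\qquad k_3=\frac4{C_F}\langle(t_1\!\cdot T)(t_2\!\cdot T)\rangle .
$$

The operator $t_1\cdot T$ equals $4/3$ when the other three quarks form a singlet and $-1/6$ when they form an octet. Its mean is $1/3$, so the singlet has probability $1/3$ and the mean square is $11/18$. Moreover $(t_1+t_2)\cdot T=2/3$ on our state. Hence $k_1=11/6$ and $k_3=-7/6$.

Multiply Eq. (23) by $\hat z\gamma_\mu$ and average with Eq. (17). With $\Omega=x^2z^2-(x\cdot z)^2$, the structure $(zFx)J_\mu$ becomes $-chR\Omega/y^2$. Both $N_\mu(y)$ and $N_\mu(x)$ become $ch\Omega$, while $N_\mu(z)$ gives zero, so $k_2$ is not needed. Thus

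$$
\Phi_C^{(2)}=\frac{g^2ch}2\int d^nz\,\Delta(z)R\,\Omega\Big[k_1\Big(\frac1{y^2}-\frac1{z^2}\Big)+\frac{k_3x^2}{y^2z^2}\Big]. \tag{24}
$$

Since $\Omega=x^2z_\perp^2$, these are ordinary convolutions in $n+2$ dimensions:

$$
\begin{aligned}
&g^2c\int d^nz\,\frac{\Delta(z)R\,\Omega\,(x^2)^{p+q-1}}{(z^2)^p(y^2)^q}=2\kappa\tau x^2g_{pq},\\
&g_{pq}=\frac{\Gamma(1-\epsilon)\Gamma(1+\epsilon-p)\Gamma(2-q)\Gamma(p+q-2\epsilon)}{\Gamma(2+p-2\epsilon)\Gamma(1+q-\epsilon)\Gamma(3+\epsilon-p-q)} .
\end{aligned}
$$

Up to $O(\epsilon)$ we have $hg_{01}=2$ and $hg_{10}=hg_{11}=1/\epsilon+1$. Therefore

$$
\Phi_C^{(2)}=\kappa\tau x^2\Big(k_1+k_3-\frac{k_1-k_3}\epsilon\Big)=\kappa\tau x^2\Big(\frac23-\frac3\epsilon\Big). \tag{25}
$$

This pole reflects the mixing of $\eta$ with a current containing a color sextet tensor diquark. The region $z\to0$ of Eq. (20) requires the counterterm $(\alpha/16\epsilon)\sum_i\gamma_{\mu\nu}t_i^a\otimes\gamma_{\mu\nu}t^a$, acting on light line $i$ and on the strange field. We define this operator with $n$-dimensional matrices. Its insertion gives exactly $2(k_1-k_3)\tau x^2$ at each vertex, so it removes the pole and leaves no finite part.

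The relative corrections, in units of $\alpha e^{\epsilon\ell}$, are as follows.

| Term | A | B | C | Sum |
|---|---|---|---|---|
| $m_s$ | $\frac5{3\epsilon}+\frac53$ | $\frac2{3\epsilon}+\frac43$ | $\frac2{3\epsilon}+2$ | $\frac3\epsilon+5$ |
| $\langle\bar ss\rangle$ | $\frac5{3\epsilon}+\frac53$ | $-\frac4{3\epsilon}+\frac23$ | $\frac2{3\epsilon}$ | $\frac1\epsilon+\frac73$ |
| mixed | $\frac5{3\epsilon}+\frac53$ | $-\frac3{2\epsilon}+\frac{19}{12}$ | $\frac5{4\epsilon}-\frac{19}{24}$ | $\frac{17}{12\epsilon}+\frac{59}{24}$ |

In units of $\alpha/\epsilon$, the diagonal renormalization of the two currents adds $-2$ [9]. Renormalizing $m_s$ adds $-1$, and renormalizing $\bar ss$ adds $+1$. The known anomalous dimension of the mixed condensate [12] adds $(2C_A-5C_F)/4=-1/6$, and the mixing adds $3/4$. All poles cancel:

$$
3-2-1=0,\qquad1-2+1=0,\qquad\tfrac{17}{12}-2-\tfrac16+\tfrac34=0 .
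$$

Each $1/\epsilon$ in the last column is thereby replaced by $\ell$. Using the rule below Eq. (4), we arrive at the NLO factors in Eq. (8):

$$
\boxed{\begin{aligned}
K_1&=1+\frac{\alpha_s}\pi\Big(\frac{96}5+3L\Big),\\
K_3&=1+\frac{\alpha_s}\pi\Big(\frac{67}{10}+L\Big),\\
K_5&=1+\frac{\alpha_s}\pi\Big(\frac{1153}{144}+\frac{17}{12}L\Big).
\end{aligned}}\tag{26}
$$

There are three checks on the finite parts.

1. For a single scalar diquark, class A becomes $2/(3\epsilon)+1/3$ in the units of the table, and $\ell\to L+10/3$ in the mass term. This gives $1+\alpha(31/3+2L)$, the known three-loop baryon result [13].
2. For a straight Wilson line, class A is $C_F\kappa(2/\epsilon+4)$. Eqs. (19) and (22) then give $(1+2\alpha)\langle\bar ss\rangle$, the known static result [14].
3. Gauge invariance requires $D_\mu V^a_\mu=-\Delta(z)t^as(0)$. The $\tau$ terms of Eq. (21) must therefore have divergence $-\tau\Delta(z)(C_Fx^2+C_Az^2/2)$. They do, for every $n$.

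We note one difference from ref. [9]. For the chirality even unit operator our rules give $1+\alpha(1409/105+2L)$, while the constant quoted there is larger by $7/6$. The counterterms of that paper contain finite parts, and we have not traced the difference further. A finite rescaling of $\eta$ affects neither the sign of $B_0$ nor $B_1/B_0$.

## 4 Numerical analysis

We begin with the consequences that need no condensate values. By Eq. (10), the bracket in Eq. (8) is positive for all $m_0^2$ whenever

$$
K_3K_7>\frac{15}{26}K_5^2 . \tag{27}
$$

For $\alpha\le0.1$ and $\mu^2/40\le t\le\mu^2$, Eq. (26) gives $K_5/K_3<1.14$. The large corrections are thus mostly common to the two competing terms. The density stays positive in this range if the uncalculated factor $K_7$ is at least $3K_3/4$.

Positivity also limits what the SR says about the mass. For a positive density, $B_1/B_0$ is a mean value of $t$ and increases strictly with both $s_0$ and $M$, so it has no stationary point. To quantify this, take Eq. (8) at LO with $M\to\infty$, and put $u=m_0^2/s_0^2$. Then $B_k/s_0^{2k}$ is proportional to

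$$
\frac1{5+k}-\frac{5u}{4+k}+\frac{65u^2}{6(3+k)}+\frac{A}{3+k}+\frac{A'}{6+k},
$$

where $A\ge0$ measures the excess in Eq. (10) and $A'\ge0$ comes from $m_s$. The first three terms can give a ratio $v=M_\Theta^2/s_0^2$ only if the resulting equation for $u$ has a real root. This requires $573v^2-896v+348\le0$, so $0.718<v<0.845$. The last two terms have ratios $3/4$ and $6/7$. The full ratio is an average of these three with positive weights, and hence

$$
0.84\,s_0<M_\Theta<0.93\,s_0 \tag{28}
$$

for all condensates obeying Eq. (10). This makes precise, through $d=7$, the threshold dependence noted in refs. [3,4].

For numerical values we take the parameters of refs. [3,4] at $\mu=2$ GeV,

$$
m_s=0.111\ {\rm GeV},\quad\sigma_s=0.453\ {\rm GeV}^3,\quad m_0^2=0.8\ {\rm GeV}^2,\quad b=0.88\ {\rm GeV}^4,\quad\frac{\langle\bar ss\rangle}{\langle\bar uu\rangle}=0.8,
$$

together with $\alpha_s=0.30$. We choose $s_0=2$ GeV and $M^2=3\ {\rm GeV}^2$, on the plateau of ref. [4]. In GeV units the integrals $\int_0^4t^ke^{-t/3}dt$ for $k=0,\dots,6$ are 2.209, 3.464, 8.134, 22.60, 68.71, 220.9 and 737.3. The corresponding means of $L$ for $k=3,\dots,6$ are 0.311, 0.242, 0.197 and 0.166.

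The resulting contributions are listed below. The last four rows use the factorized LO expressions of ref. [4]. We omit the direct instanton term, which was found there to be small.

| Term | $B_0$, LO | $B_0$, NLO | $B_1$, LO | $B_1$, NLO |
|---|---|---|---|---|
| $m_s$ | 0.0136 | 0.0394 | 0.0455 | 0.1310 |
| $\langle\bar ss\rangle$ | 0.1730 | 0.2877 | 0.5562 | 0.9225 |
| mixed | −0.2276 | −0.4112 | −0.6920 | −1.2438 |
| $m_sb$ | 0.0145 | | 0.0312 | |
| $d=7$ | 0.2403 | | 0.6675 | |
| $d=9$ | −0.0921 | | −0.2163 | |
| $d=11,13$ | 0.0036 | | 0.0090 | |

The three corrections to $B_0$ are 189%, 66% and 81%. The sign of the SR built from Eq. (8) survives even if the $d=7$ term receives no enhancement and takes its minimal value. With $K_7=1$ and $\xi=m_0^2/(0.8\ {\rm GeV}^2)$,

$$
B_0\ \ge\ 0.327-0.411\,\xi+0.142\,\xi^2\ >\ 0\qquad\text{for all }\xi . \tag{29}
$$

With all rows included, the LO mass is 1.79 GeV, close to the fitted 1.75 GeV of ref. [4]. At NLO we estimate the effect of the missing corrections by multiplying the last four rows by a common factor $K$:

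$$
B_0=0.1663K-0.0841,\qquad M_\Theta^2=\frac{0.4914K-0.1902}{0.1663K-0.0841}\ {\rm GeV}^2 . \tag{30}
$$

For every $K>0.51$ the parity is positive and $M_\Theta>1.71$ GeV. The choice $K=1.66$, the factor of the quark condensate, gives $M_\Theta\approx1.8$ GeV. The interval $1\le K\le3$ contains all three calculated factors and gives masses between 1.76 and 1.91 GeV.

Eq. (30) is an estimate, because we have neither bounded the terms with $d\ge9$ nor calculated the radiative corrections to the last four rows. For $K\ge1$ the $d=9$ term would have to be about twice its factorized value to reverse the sign. At the lower threshold of ref. [3], $s_0^2\approx2.3\ {\rm GeV}^2$, it is as large as the mixed condensate term, and a truncation at $d=7$ does not decide the parity there.

In summary, the three leading terms of the chirality odd SR are now known at NLO, Eq. (26), and the $d=7$ term obeys the bound (10) without factorization. The positive parity found in ref. [4] holds through $d=7$ at LO for all condensates of positive weight, and it survives the radiative corrections at their threshold. The mass follows the threshold, Eq. (28), and $KN$ states have not been subtracted [15]. The SR therefore indicates an excess of positive parity strength below about 2 GeV for this current, but it does not establish a narrow resonance.
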